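\documentclass[amsmath,amssymb,prd,floatfix,twocolumn,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{amsfonts}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Phantom dark energy with arbitrary varying-mass dark matter: a sharp bound and attractors that address the coincidence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phantom dark energy coupled to dark matter particles of field-dependent mass, leaving both the potential $V$ and the mass function $M$ arbitrary. We ask when a positive-measure set of solutions can keep the two dark densities comparable forever, with a bounded equation of state $w_\phi$. We prove that this is impossible whenever $M/V$ has finitely many extrema. For unrestricted functions we prove that almost every such solution, with $\Om_{DM}$ ranging asymptotically between $\Om_-$ and $\Om_+$, obeys $\liminf|1+w_\phi|\le(\sqrt{\Om_+}-\sqrt{\Om_-})^2/(1-\sqrt{\Om_+\Om_-})^2$, and that this bound is optimal. Below the bound the accepted negative conclusion fails. A cosine modulation of exponential $V$ and $M$ turns the unstable scaling point into a stable accelerating limit cycle, and attractors with a constant density ratio exist for the limiting value $w_\phi=-1$ and for no other. These attractors can be preceded by an arbitrarily long standard matter era.
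\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the universe \cite{observ} is commonly ascribed to dark energy. One candidate is the phantom, a scalar field whose kinetic term has the reversed sign \cite{Caldwell}. Like every other candidate it faces the coincidence problem: dark energy and dark matter dilute at different rates, and yet their densities are comparable today.

A well-known remedy is to let the mass of the dark matter particles depend on the scalar field \cite{Anderson}. For quintessence this produces accelerating attractors on which the density ratio is constant \cite{Amendola,Comelli}. It is difficult to place a matter era before them \cite{AQTW}, unless the coupling changes along the way \cite{ATV}.

For a phantom the findings have been negative. With an exponential potential and an exponential mass, the scaling point is unstable and the phantom-dominated point is the physical attractor \cite{Guo,Gumjudpai,CST}. Leon and Saridakis \cite{LS} examined the four combinations of exponential and power-law functions and found no relevant scaling attractor. They concluded that varying-mass models cannot alleviate the coincidence problem, setting aside only specially constructed functions. Center-manifold methods were later applied to the non-hyperbolic points, and products of exponentials and powers were added \cite{Boehmer,Chakraborty} (see \cite{Bahamonde} for a review). All these works analyze critical points of particular models.

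Phantom scaling attractors are known for phenomenological energy-transfer rates, which do not derive from a mass function \cite{Guo,Halder1}. The most general result of this kind that we know is due to Halder, Pan, S\'a and Saha \cite{Halder2}, who allow any potential with an invertible logarithmic slope. They find no scaling attractor without interaction. With a dissipative interaction they find such attractors, but without a sufficiently long matter era before them.

In the present work we treat the varying-mass scenario with both functions arbitrary, and we do not assume that solutions approach critical points. We extend the negative result of \cite{LS} to all models in which the ratio of mass to potential does not oscillate. For the remaining models we derive the optimal bound relating the dark-energy equation of state to the variation of the dark-matter fraction. We then construct accelerating attractors below this bound, together with a preceding matter era. To our knowledge these are the first attractors with comparable, positive dark densities in this scenario.

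The stabilizing mechanism is that of Kapitza's inverted pendulum \cite{Kapitza}. It has recently been applied to axion hilltops, where the stabilized phase lasts a finite number of e-folds \cite{Numasawa}. Modulated exponential potentials were used against the coincidence problem, for uncoupled quintessence, by Dodelson, Kaplinghat and Stewart \cite{DKS}.

The paper is arranged as follows. Section \ref{model} sets up the equations and a perturbation matrix that is common to all models. Section \ref{analysis} contains the phase-space analysis, section \ref{implications} discusses its cosmological meaning, and section \ref{conclusions} concludes.

\section{Phantom cosmology with arbitrary potential and dark-matter mass}
\label{model}

We consider an expanding flat Robertson-Walker universe and set $8\pi G=1$. The potential $V(\phi)$ and the particle mass $M(\phi)$ are positive $C^2$ functions on an open interval $I$, possibly the whole line. The particle number is conserved, and we normalize the scale factor so that $\rho_{DM}=Me^{-3N}$, with $N=\ln a$. As in \cite{LS} we leave out baryons and radiation. The equations are
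\begin{eqnarray}
&&3H^2=-\tfrac12\dot\phi^2+V+\rho_{DM},\label{FR1}\\
&&\dot H=\tfrac12\left(\dot\phi^2-\rho_{DM}\right),\label{FR2}\\
&&\ddot\phi+3H\dot\phi=V_{,\phi}+M_{,\phi}\,e^{-3N}.\label{KG}
\end{eqnarray}
We use the customary variables \cite{CLW}
\be
x=\frac{\dot\phi}{\sqrt6H},\quad y^2=\frac{V}{3H^2},\quad \Om\equiv\Om_{DM}=\frac{Me^{-3N}}{3H^2},
\label{vars}
\ee
which satisfy $1+x^2=y^2+\Om$. The dark-energy fraction is $1-\Om$, and
\be
\delta\equiv-1-w_\phi=\frac{2x^2}{1-\Om},\qquad w_{tot}=\Om-1-2x^2.
\label{delta}
\ee
In particular, the expansion accelerates whenever $\Om<2/3$.

It is convenient to define $\tau=\phi/\sqrt6$ and
\be
f=\ln\frac MV,\qquad \theta=\frac{\Om}{1+x^2}=\frac{1}{1+e^{3N-f}}.
\label{theta}
\ee
With a prime for $d/dN$, equations (\ref{FR1})--(\ref{KG}) become
\begin{eqnarray}
\tau'&=&x,\nonumber\\
x'&=&(1+x^2)\left[\frac{(\ln V)_{,\tau}+\theta f_{,\tau}}{2}-3x\Big(1-\frac\theta2\Big)\right].\quad
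\label{auto}
\end{eqnarray}
Together with $N'=1$, this is an autonomous system on the three-dimensional space $(\tau,x,N)$.

We call a solution \emph{balanced} if it extends to $N\to\infty$ and if, for some $\varepsilon>0$ and all large $N$,
\be
\varepsilon\le\Om\le1-\varepsilon,\qquad \delta\le1/\varepsilon.
\label{balanced}
\ee
This includes scaling solutions, cycles, and aperiodic behavior. On a balanced solution $x$ is bounded and $\theta$ stays away from $0$ and $1$. Hence $f-3N$ is bounded.

A family of solutions is \emph{null} if it fills a set of zero Lebesgue measure in phase space. A late-time resolution of the coincidence problem requires that the balanced solutions not be null. Since the flow is $C^1$, the solutions through a zero-area subset of a plane $\tau=\tau_0$ form a null family, and so does any countable union of such families.

Wherever $x>0$ we can use the field as a clock, as in the Hamilton-Jacobi approach \cite{SB}. The case $x<0$ follows by reflecting $\phi$. The dynamics is then equivalent to
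\be
\frac{dN}{d\tau}=\frac1x,\qquad \frac{d\ln H}{d\tau}=3x-\frac{3\Om}{2x},
\label{clock}
\ee
where $x=\sqrt{\Om+y^2-1}$, and $\Om$, $y^2$ are the functions (\ref{vars}) of $(\tau,N,\ln H)$. Equation (\ref{KG}) is recovered by differentiating (\ref{FR1}).

Equations (\ref{clock}) can also be read backwards, in the manner of \cite{Ellis}. Any smooth functions $x(\tau)>0$ and $\Om(\tau)\in(0,1)$, which we call a \emph{history}, give $N(\tau)$ and $H(\tau)$ by quadrature. The history is then an exact solution of the model
\be
V=3H^2(1+x^2-\Om),\qquad M=3H^2\,\Om\, e^{3N}.
\label{recon}
\ee
The integration constants multiply $V$ and $M$ by constants, which does not affect the evolution of $x$ and $\Om$.

Finally, let $\xi$ and $h$ be the perturbations of $N$ and $\ln H$ at fixed $\tau$. By (\ref{vars}), the perturbation of $\Om$ is $-\Om(3\xi+2h)$ and that of $x^2$ is $-3\Om\xi-2(1+x^2)h$. Linearizing (\ref{clock}) gives $d(\xi,h)^T/d\tau=\Q\,(\xi,h)^T$, with
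\be
\Q=\frac1{x^3}\left[\begin{array}{cc}\frac32\Om&1+x^2\\[3pt]-\frac94\Om^2&-\frac32\Om-x^2\Gamma\end{array}\right]
\label{Q}
\ee
and $\Gamma=3+3x^2-\frac32\Om>0$. No derivative of $V$ or $M$ appears. Stability therefore depends only on the history.

We shall need averages of $\Q$. Let $\langle\cdot\rangle$ be any probability average over values of $(\Om,x)$, and define the reweighted average $\E[\,\cdot\,]=\langle x^{-3}\,\cdot\,\rangle/\langle x^{-3}\rangle$. Put $m=\E[\Om]$, $m_2=\E[\Om^2]$ and $v=m_2-m^2$. Then
\begin{eqnarray}
&&\mathrm{tr}\langle\Q\rangle=-\langle\Gamma/x\rangle<0,\qquad
\det\langle\Q\rangle=\tfrac94\langle x^{-3}\rangle^2J,\nonumber\\
&&J=v+\E\left[x^2(m_2+m\Om-2m)-2mx^4\right].
\label{J}
\end{eqnarray}
Thus $\langle\Q\rangle$ is stable if $J>0$ and is a saddle if $J<0$. At a single point $J=-2x^2y^2\Om<0$, which reproduces the known instability of the scaling point. The variance $v$ enters with the opposite sign.

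\section{Phase-space analysis}
\label{analysis}

We examine four cases. In the first two $V$ and $M$ are left unspecified, while in the last two they are constructed. We then add a matter era. Each subsection ends with the precise statement that it proves, and table \ref{tab1} collects the outcome.

\begin{table*}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $V$ and $M$ & Balanced solutions & Late-time $\Om_{DM}$ & Late-time $w_\phi$\\
\hline\hline
1 & $M/V$ with finitely many extrema & Null & -- & --\\
2 & Arbitrary & Null, unless $w_\phi$ obeys the bound & Between $\Om_-$ and $\Om_+$ & $\limsup w_\phi\ge-1-\delta_c$ (optimal)\\
3 & Modulated exponentials (\ref{ripple}) & Stable limit cycle & Periodic & Periodic, below $-1$\\
4 & Built from (\ref{hist4}) & Scaling attractor & Any constant in $(0,1)$ & $-1$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab1} Solutions with permanently comparable dark densities in the four cases. The function $\delta_c(\Om_-,\Om_+)$ is given in (\ref{dc}).}
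\end{table*}

\subsection{Case 1: Non-oscillating ratio of mass to potential}

Suppose that $f$ is monotonic near each end of $I$, as happens when $M/V$ has finitely many extrema. We show that the balanced solutions are null.

On a balanced solution $f\to+\infty$, so the field tends to an end of $I$. Reflecting $\phi$ if necessary, we take it to be the right end. At late times the field then remains in a region where $f_{,\tau}\ge0$, and we work in that region.

\emph{The field eventually moves forward.} Let $u=\frac12\ln(1+x^2)\ge0$. From (\ref{theta}) and (\ref{auto}),
\be
\left[2u-\ln V-\ln(1+e^{f-3N})\right]'=3\theta-6x^2\Big(1-\frac\theta2\Big).
\label{ident}
\ee
There is a late time $N_a$ at which $x>0$. Assume that $x(N_b)<0$ for some $N_b>N_a$. The maximum $\bar\tau$ of $\tau$ on $[N_a,N_b]$ is attained at an interior time $N_c$, where $u=0$. Let $N_d$ be the first time after $N_b$ at which $\tau=\bar\tau$.

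On $[N_c,N_d]$ we have $\tau\le\bar\tau$, and hence $\theta\le\bar\theta$, where $\bar\theta(N)$ is (\ref{theta}) evaluated at $\bar\tau$. Since $[\ln(1+e^{f(\bar\tau)-3N})]'=-3\bar\theta$, integration of (\ref{ident}) gives
\be
2u(N_d)=\int_{N_c}^{N_d}\Big[3(\theta-\bar\theta)-6x^2\Big(1-\frac\theta2\Big)\Big]dN<0 .
\ee
This is impossible, so $x\ge0$ after $N_a$.

A later zero of $x$ would be a minimum, with $x'=0$ and $x''\ge0$. At such a point (\ref{auto}) gives $(\ln V)_{,\tau}+\theta f_{,\tau}=0$ and $x''=-\frac32\theta(1-\theta)f_{,\tau}$. Hence $f_{,\tau}=V_{,\tau}=0$ there, and by uniqueness the field is constant for all times. This contradicts $f\to\infty$. Therefore $x>0$ after $N_a$.

\emph{The velocity is unique.} Take two balanced solutions with $x>0$ for $\tau\ge\tau_0$. Let them have the same $N$ at $\tau_0$, and let $x_1>x_2$ there. Set $\Delta N=N_2-N_1$ and $\Delta u=u_1-u_2$, both evaluated at equal $\tau$. From (\ref{auto}),
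\begin{eqnarray}
\frac{d\Delta N}{d\tau}&=&\frac{x_1-x_2}{x_1x_2},\label{dN}\\
\frac{d\Delta u}{d\tau}&=&\frac{f_{,\tau}+3x_1}{2}(\theta_1-\theta_2)\nonumber\\
&&-3\Big(1-\frac{\theta_2}2\Big)(x_1-x_2).\label{du}
\end{eqnarray}
As long as $\Delta u>0$, the difference $\Delta N$ increases, so that $\theta_1\ge\theta_2$ and $d\Delta u/d\tau\ge-3(x_1-x_2)$. On any compact $\tau$-interval, $x_1-x_2$ is at most a constant times $\Delta u$. By Gr\"onwall's inequality $\Delta u$ never vanishes.

Consequently $\Delta N$ is positive and increasing. It is also bounded, because both $f-3N_i$ are bounded. Fix $\tau_1>\tau_0$. By (\ref{theta}), $\theta_1-\theta_2\ge c>0$ for all $\tau\ge\tau_1$. We integrate (\ref{du}), using (\ref{dN}) in the last term, and obtain
\be
\Delta u(\tau)\ge\frac c2\left[f(\tau)-f(\tau_1)\right]-3\sup(x_1x_2)\,\sup\Delta N .
\ee
The right-hand side diverges while $\Delta u$ is bounded, which is a contradiction.

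Hence, for given $\tau_0$ and $N$, at most one value of $x$ leads to a balanced solution that always moves forward. These initial data form a Borel set, which has zero area by Fubini's theorem. Every balanced solution passes through such a set for some rational $\tau_0$. We have proved:

\begin{result}\label{r1}
If $M/V$ is monotonic near each end of the field range, the balanced solutions are null.
\end{result}

\subsection{Case 2: Arbitrary potential and arbitrary mass}

We now drop all shape assumptions and derive a bound on $w_\phi$. For $0<\Om_-\le\Om_+<1$ define
\be
\delta_c(\Om_-,\Om_+)=\left(\frac{\sqrt{\Om_+}-\sqrt{\Om_-}}{1-\sqrt{\Om_+\Om_-}}\right)^2 .
\label{dc}
\ee

\emph{The sign of $J$.} Consider an average supported in $\Om_-\le\Om\le\Om_+$, $\delta\ge\delta_1>0$. Since $m_2\le m$ and $\Om<1$, the bracket in (\ref{J}) is a decreasing function of $x^2$. Holding $\E$ fixed, we may therefore replace $x^2$ by its lower bound $\delta_1(1-\Om)/2$. Let $S=\E[(1-\Om)^2]=(1-m)^2+v$. Using $\E[(1-\Om)(m_2+m\Om-2m)]=v-2mS$, we find
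\be
J\le\Big(1+\frac{\delta_1}2\Big)\left(v-\delta_1mS\right),
\label{Jbound}
\ee
with equality if $\delta\equiv\delta_1$.

At fixed $m$, the ratio $v/(mS)$ increases with $v$. The variance is largest when $\E$ is concentrated on $\Om_+$ and $\Om_-$, say with weights $t$ and $1-t$. In that case $v=t(1-t)(\Om_+-\Om_-)^2$, and the Cauchy-Schwarz inequality gives
\begin{eqnarray}
mS&=&\left[t\Om_++(1-t)\Om_-\right]\nonumber\\
&&\times\left[(1-t)(1-\Om_-)^2+t(1-\Om_+)^2\right]\nonumber\\
&\ge&t(1-t)\left[\sqrt{\Om_+}(1-\Om_-)+\sqrt{\Om_-}(1-\Om_+)\right]^2.\nonumber
\end{eqnarray}
Equality holds for $t/(1-t)=\sqrt{\Om_-/\Om_+}\,(1-\Om_-)/(1-\Om_+)$. The last bracket equals $(\sqrt{\Om_+}+\sqrt{\Om_-})(1-\sqrt{\Om_+\Om_-})$. Therefore
\be
\max_{\E}\frac{v}{mS}=\delta_c(\Om_-,\Om_+).
\label{max}
\ee

Let us call a rectangle $\Om_-\le\Om\le\Om_+$, $\delta_1\le\delta\le\delta_2$ \emph{supercritical} if $\delta_1>\delta_c(\Om_-,\Om_+)$. Let $\mathcal C$ be the convex hull of the matrices (\ref{Q}) over such a rectangle. The set $\mathcal C$ is compact, and by (\ref{J}), (\ref{Jbound}) and (\ref{max}) each of its elements has $Q_{12}>0$, negative trace and negative determinant.

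\emph{Growth of perturbations.} We next show that no time dependence of $\Q$ within $\mathcal C$ can remove the instability. The statement is closely related to a theorem of Blanchini, Colaneri and Valcher on planar positive switched systems \cite{BCV}. We give a direct proof of the version needed here.

The slope $q=h/\xi$ obeys
\begin{eqnarray}
\frac{dq}{d\tau}&=&F(\Q,q)\equiv Q_{21}+(Q_{22}-Q_{11})q-Q_{12}q^2,\nonumber\\
\frac{d\ln\xi}{d\tau}&=&g(\Q,q)\equiv Q_{11}+Q_{12}q .
\label{ric}
\end{eqnarray}
The zeros of $F$ are the slopes of the eigenvectors of $\Q$, and the values of $g$ at these zeros are the eigenvalues. Since $\det\Q<0$, there are two real zeros $q_-<q_+$. We have $F>0$ between them and $g(\Q,q_+)>0$.

Choose $q_1$ so that $|q_\pm|<q_1$ throughout $\mathcal C$. The function $F$ is continuous, affine in $\Q$ and concave in $q$. The minimax theorem \cite{Sion} on $\mathcal C\times[-q_1,q_1]$ then gives
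\[
\max_q\min_{\Q}F=\min_{\Q}\max_qF>0.
\]
Hence there is a single $q_0$ with $F(\Q,q_0)>0$ for all $\Q\in\mathcal C$. Since also $F(\Q,q_1)<0$, the interval $[q_0,q_1]$ is forward invariant. The only zero of $F$ in it is $q_+$.

Fix $q\in[q_0,q_1]$. The set of pairs $(F,g)$ with $\Q\in\mathcal C$ is compact and convex, and it misses the closed half-line $F=0$, $g\le0$. Strict separation gives numbers $c_1$ and $c_2\ge0$ such that $c_1F+c_2g>0$ on this set. By compactness we may take $c_2>0$. The number $\chi=c_1/c_2$ then satisfies $g+\chi F>0$ for all $\Q\in\mathcal C$, and it does so also for nearby $q$.

A partition of unity now yields a continuous function $\chi(q)$ and a constant $c>0$ with $g+\chi F\ge c$ on $\mathcal C\times[q_0,q_1]$. By (\ref{ric}), the quantity $\ln\xi+\int^q\chi\,dq$ grows at a rate of at least $c$, and its second term is bounded. Thus the perturbation that starts from $(\xi,h)=(1,q_0)$ satisfies
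\be
q_0\le q\le q_1,\qquad \xi(\tau_b)\ge C e^{c(\tau_b-\tau_a)}\xi(\tau_a)>0
\label{growth}
\ee
for all $\tau_b\ge\tau_a$, as long as $\Q$ stays in $\mathcal C$. The constants $c,C>0$ depend only on $\mathcal C$.

\emph{Measure of the confined solutions.} Let $K$ be a supercritical rectangle. Choose a slightly larger supercritical rectangle $K'$ that contains $K$ in its interior, and apply (\ref{growth}) to $K'$. A solution confined to $K$ has $x$ bounded away from zero. We may take $x>0$, and then $N\to\infty$ requires $\tau\to\infty$. We use a bounded-distortion argument, which is standard in hyperbolic dynamics \cite{BR}.

In the plane $\tau=\tau_0$ take a line $(N,\ln H)=\mathrm{const}+\zeta\,(1,q_0)$. Let $\Sigma$ be the closed set of those $\zeta$ whose solutions stay in $K$ for all $\tau\ge\tau_0$. Fix $\zeta_0\in\Sigma$, and consider the solutions with $|\zeta-\zeta_0|\le\epsilon$, for small $\epsilon$. Let $T$ be the first value of $\tau$ at which one of them reaches the boundary of $K'$. For $\tau\le T$, the function $\xi=\partial N/\partial\zeta$ satisfies (\ref{growth}).

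Inside $K'$ the quantity $f(\tau)-3N$ is confined to a fixed interval. Hence $\int\xi\,d\zeta\le L$ for a constant $L$, and so $T$ is finite. Applying (\ref{growth}) between $\tau$ and $T$ gives
\be
\int\xi(\zeta,\tau)\,d\zeta=O(r),\qquad r(\tau)\equiv e^{-c(T-\tau)} .
\ee
Here and below the implied constants do not depend on $\epsilon$ or $\tau$. Since $q$ is bounded, any two of these solutions differ by $O(r)$ in $(N,\ln H)$. At fixed $\tau$, the quantities $\ln\Om$ and $\ln y^2$ are affine in $(N,\ln H)$ with constant gradients. The two matrices $\Q$ therefore also differ by $O(r)$.

Let a tilde mark the second of the two solutions. Equations (\ref{ric}) give
\be
\frac{d(q-\tilde q)}{d\tau}=\Big[\mathrm{tr}\,\Q-\frac{d\ln(\xi\tilde\xi)}{d\tau}+O(r)\Big](q-\tilde q)+O(r).
\ee
The propagator of this linear equation is bounded, by $\mathrm{tr}\,\Q<0$, by (\ref{growth}), and because $\int^Tr\,d\tau\le1/c$. Since $q=\tilde q$ initially, we obtain $q-\tilde q=O(r)$. It follows that $d\ln(\xi/\tilde\xi)/d\tau=O(r)$, so $\xi/\tilde\xi$ is bounded above and below. Together with $\int\xi\,d\zeta\le L$, this gives $\xi(\zeta,T)=O(1/\epsilon)$ uniformly in $\zeta$.

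At $\tau=T$ one solution lies on the boundary of $K'$, at a fixed distance from $K$. By the last estimate, all its neighbors within a fixed multiple of $\epsilon$ in $\zeta$ are also outside $K$. Thus $\Sigma$ omits a fixed fraction of every small interval centered at $\zeta_0$. It has no density point, so it has zero length by Lebesgue's density theorem. By Fubini's theorem, the solutions confined to $K$ from $\tau_0$ onward are null.

Now let $\Om_-$ and $\Om_+$ be the lower and upper limits of $\Om$ along a balanced solution, and suppose that $\liminf\delta>\delta_c(\Om_-,\Om_+)$. Since $\delta_c$ is continuous, this solution is confined, from some rational $\tau_0$ onward, to a supercritical rectangle with rational corners. There are countably many such choices, so all these solutions together are null.

\emph{Optimality.} Let $\Om_-<\Om_+$ and $0<\delta_0<\delta_c$. Consider the histories
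\be
\Om=\omega(\tau/P),\qquad x^2=\tfrac12\delta_0(1-\Om),
\ee
where $\omega$ has unit period, and let $\langle\cdot\rangle$ be the average over a period.

First take $\omega$ to be a step function with the two values $\Om_\pm$. We choose the lengths of the steps so that $\E$ is the maximizer in (\ref{max}). Then $J>0$, by the case of equality in (\ref{Jbound}). This strict inequality survives when $\omega$ is replaced by a nearby smooth function with values inside $(\Om_-,\Om_+)$.

For this smooth history, (\ref{recon}) gives functions $V$ and $M$ that are exponentials times periodic functions. The history is thus a closed orbit in the variables $(\tau\bmod P,x,\Om)$. Its monodromy matrix is $\mathbf 1+P\langle\Q\rangle+O(P^2)$, where $\langle\Q\rangle$ is stable and independent of $P$. For small $P$ both multipliers lie inside the unit circle, and the orbit is exponentially stable. We have proved:

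\begin{result}\label{r2}
Let $V$ and $M$ be arbitrary. Apart from a null family, every balanced solution satisfies
\be
\liminf_{N\to\infty}|1+w_\phi|\le\delta_c(\Om_-,\Om_+),
\label{bound}
\ee
where $\Om_-=\liminf\Om$ and $\Om_+=\limsup\Om$. The bound is optimal: for any $0<\Om_-<\Om_+<1$ and $0<\delta_0<\delta_c(\Om_-,\Om_+)$, there is a smooth model with an exponentially stable cycle on which $w_\phi\equiv-1-\delta_0$ and $\Om_-<\Om<\Om_+$.
\end{result}

\subsection{Case 3: Periodically modulated exponential potential and mass}

Stable cycles also occur for elementary functions. Consider
\begin{eqnarray}
V&=&V_0e^{-\lambda\phi}\,(1-\alpha\cos k\phi),\nonumber\\
M&=&M_0e^{-\mu\phi}\,(1+\beta\cos k\phi),
\label{ripple}
\end{eqnarray}
with $\lambda>\mu$. For $\alpha=\beta=0$ this is Model 1 of \cite{LS}. Its scaling point B, a saddle, has
\be
x_B=\frac{\sqrt{3/2}}{\lambda-\mu},\qquad \Om_B=\frac{\lambda(\lambda-\mu)+3}{(\lambda-\mu)^2},
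\ee
and $y_B^2=1+x_B^2-\Om_B$. We assume
\be
0<\beta<1,\quad 0<(1+\beta)\Om_B<1,\quad \alpha y_B^2=\beta\Om_B\equiv\eta .
\label{assume}
\ee
These conditions imply $0<\alpha<1$, so $V$ and $M$ are positive.

Let $\xi$ and $h$ now denote the finite differences between $(N,\ln H)$ and their values on the unmodulated solution B, at equal $\tau$. Without any approximation,
\begin{eqnarray}
\Om&=&(\Om_B+\eta\cos k\phi)\,e^{-3\xi-2h},\nonumber\\
y^2&=&(y_B^2-\eta\cos k\phi)\,e^{-2h},
\end{eqnarray}
and (\ref{clock}) becomes
\begin{eqnarray}
\frac{d\xi}{d\tau}&=&\frac1x-\frac1{x_B},\nonumber\\
\frac{dh}{d\tau}&=&3(x-x_B)-\frac32\Big(\frac\Om x-\frac{\Om_B}{x_B}\Big).
\label{sys3}
\end{eqnarray}
The right-hand side is smooth near $\xi=h=0$, and it depends on $\tau$ and $k$ only through $\cos k\phi$. At the origin the two modulations cancel in $x^2=\Om+y^2-1$. There $x=x_B$, and the vector field is $(0,-3\eta\cos k\phi/(2x_B))$, which has zero mean.

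The origin is therefore a critical point of the averaged system. Its Jacobian is $\langle\Q\rangle$, with $x=x_B$, $m=\Om_B$ and $v=\eta^2/2=\alpha\beta\,\Om_By_B^2/2$. Equation (\ref{J}) gives
\be
J=\tfrac12\Om_By_B^2\left[(1+x_B^2)\,\alpha\beta-4x_B^2\right].
\ee
Hence this critical point is a hyperbolic sink if
\be
\alpha\beta>\frac{12}{3+2(\lambda-\mu)^2}.
\label{cond}
\ee

We now use the averaging theorem (Theorem 4.1.1 of \cite{GH}). It concerns $d\U/ds=\epsilon\,\mathbf G(\U,s)$, with $\mathbf G$ of class $C^2$ and periodic in $s$. It states that, for small $\epsilon>0$, a hyperbolic zero of the averaged field is accompanied by a hyperbolic periodic orbit of the same stability type, at distance $O(\epsilon)$. The system (\ref{sys3}) has this form with $s=k\phi$ and $\epsilon=1/k$. Since hyperbolic periodic orbits persist under small changes of the parameters, we obtain:

\begin{result}\label{r3}
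Under (\ref{assume}) and (\ref{cond}), and for all sufficiently large $k$, the model (\ref{ripple}) has an exponentially stable limit cycle with
\[
x=x_B+O(1/k),\quad \Om=\Om_B(1+\beta\cos k\phi)+O(1/k).
\]
The cycle persists on an open set of parameters $(\lambda,\mu,\alpha,\beta,k)$, so the equality in (\ref{assume}) need not hold exactly.
\end{result}

\subsection{Case 4: Modulation of decreasing amplitude}

Since $\delta_c(\Om,\Om)=0$, the bound (\ref{bound}) leaves room for an attractor with constant limiting $\Om$ and $w_\phi$ only if $w_\phi\to-1$. We show that this possibility is realized.

Fix $\Om_*\in(0,1)$, and put $b=\frac32\Om_*$, $R=b(3-2b)>0$ and $\gamma=3-b>\frac32$. For $s\ge s_0$, with $s_0$ large, consider the history
\begin{eqnarray}
&&\tau=\ln s,\qquad x=\frac1s,\qquad \frac32\theta=\hat b\equiv b+\frac Ds,\nonumber\\
&&D=\sqrt{2(1+R)}\,\cos s^4,
\label{hist4}
\end{eqnarray}
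with $\Om=(1+x^2)\theta$. Define $V$ and $M$ by (\ref{recon}), choosing $N=s$ on this reference solution.

For a second solution, let $\xi$ and $h$ be the differences of $N$ and $\ln H$ at equal $\tau$. Set $p=s(h+b\xi)$ and $\U=(\xi,p)^T$. Using (\ref{Q}) and $\Gamma=(1+x^2)(3-\hat b)$, the linearized equations read
\begin{eqnarray}
\frac{d\xi}{ds}&=&(1+x^2)\,s\,(p+D\xi),\nonumber\\
\frac{dp}{ds}&=&\frac ps+(1+x^2)\Big[s\hat b(3-2\hat b)\xi\nonumber\\
&&\qquad-(sD+3-\hat b)(p+D\xi)\Big].
\end{eqnarray}
Since $D^2-R=1+(1+R)\cos2s^4$, their matrix is $\Q_0+\Q_1+O(1/s)$, where
\begin{eqnarray}
\Q_0&=&\left[\begin{array}{cc}0&s\\-s&-\gamma\end{array}\right],\nonumber\\
\Q_1&=&\left[\begin{array}{cc}sD&0\\-s(1+R)\cos2s^4-3bD&\ -sD\end{array}\right].
\end{eqnarray}

Next we bound the nonlinear terms. Let $\tilde x$ and $\tilde\Om$ belong to the second solution. The exact equations are
\[
\frac{d\xi}{ds}=\frac x{\tilde x}-1,\qquad
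\frac{dh}{ds}=\frac{x}{\tilde x}\Big(3\tilde x^2-\frac32\tilde\Om\Big)-3x^2+\frac32\Om .
\]
The differences $\tilde x^2-x^2$ and $\tilde\Om-\Om$ are smooth functions of $(\xi,h)$ that vanish at the origin, with derivatives bounded uniformly in $s$. Moreover $\tilde x/x=[1+s^2(\tilde x^2-x^2)]^{1/2}$. For small $s^2|\U|$, the nonlinear remainder is therefore $O(s^4|\U|^2)$ in the equations for $(\xi,h)$, and $O(s^5|\U|^2)$ in those for $(\xi,p)$. In the region $|\U|\le2s^{-6}$ it is $O(|\U|/s)$.

The oscillating part $\Q_1$ can be transformed away. Integration by parts shows that $\mathbf W(s)=-\int_s^\infty\Q_1\,ds=O(s^{-2})$. Put $\U=(\mathbf 1+\mathbf W)\mathbf Z$. Because $\Q_0$ and $\Q_1$ are $O(s)$, the full equations become
\be
\frac{d\mathbf Z}{ds}=\Q_0\mathbf Z+O(|\mathbf Z|/s)\qquad\text{for }|\mathbf Z|\le s^{-6}.
\ee
The function $\mathcal E=Z_1^2+Z_2^2+(\gamma/s)Z_1Z_2$ satisfies $|\mathbf Z|^2\le2\mathcal E$ for large $s$, and
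\be
\frac{d\mathcal E}{ds}=-\left[\gamma+O(1/s)\right]\mathcal E\le-\mathcal E .
\ee
Hence $s^{12}\mathcal E$ does not increase once $s_0$ is large enough. Data with $s_0^{12}\mathcal E(s_0)<1/4$ never leave the region $|\mathbf Z|\le s^{-6}$, and they decay exponentially in $s$. For these data $N-s\to0$, $\tilde x/x\to1$ and $\tilde\Om-\Om\to0$. Combining this with Result \ref{r2}, we have:

\begin{result}\label{r4}
Let $\Om_*\in(0,1)$ and $w_*\in\mathbb R$. A model in which a non-null family of solutions has $\Om\to\Om_*$ and $w_\phi\to w_*$ as $N\to\infty$ exists if and only if $w_*=-1$. For $w_*=-1$ the model can be chosen smooth and the family open.
\end{result}

\subsection{A preceding matter era}

It remains to connect these attractors to matter domination. We hold the field at a maximum of $M$ at early times. This is the phantom counterpart of the Damour-Polyakov mechanism \cite{DP}. Such a trap was recently used by Chatterjee \cite{Chatterjee} to time the transition to a dark-energy dominated era.

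For $\tau\le\tau_1$, with $\tau_1>0$ fixed below, take
\be
V=e^{2\tau},\qquad M=e^{-\tau^2/2}.
\label{early}
\ee
With $z=e^{3N}$ we have $\theta=M/(M+zV)$, and (\ref{auto}) becomes
\begin{eqnarray}
&&\tau'=x,\qquad z'=3z,\nonumber\\
&&x'=(1+x^2)\Big[1-\theta-\frac{\theta\tau}2-3x\Big(1-\frac\theta2\Big)\Big].
\end{eqnarray}
This system is smooth at $z=0$. The origin is a critical point with $\Om=1$, $w_{tot}=0$ and constant particle mass, so it describes standard matter domination. Near it, $x'\simeq z-\tau/2-3x/2$, and the eigenvalues are $-1$, $-\frac12$ and $3$.

The plane $z=0$ is invariant. In it,
\be
\left[\ln(1+x^2)+\tau^2/2\right]'=-3x^2 .
\label{lyap}
\ee
The wedge $\tau\le0$, $x\le-\frac34\tau$ of this plane is forward invariant. Indeed, $\tau'\le0$ on its edge $\tau=0$. On its other edge $x\ge0$ and $(x+\frac34\tau)'=x[\frac34-\frac56(1+x^2)]\le0$. By (\ref{lyap}) and LaSalle's principle, all orbits in the wedge tend to the origin. The basin $\mathcal B$ of the origin in the plane $z=0$ is thus an open set containing the whole wedge.

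On the branch $z>0$ of the unstable manifold of the origin,
\be
\tau=\frac z{14}+O(z^2),\quad x=\frac{3z}{14}+O(z^2),\quad y^2=z+O(z^2).
\ee
Hence $x>0$ and $0<\Om<1$ along it for small $z$. We choose $\tau_1$ so small that this holds for $0<\tau\le2\tau_1$ in the model (\ref{early}). This orbit defines a history.

We keep this history for $\tau\le\tau_1$. Beyond $\tau_1$ we continue it smoothly, with $x>0$ and $0<\Om<1$, so that for $\tau\ge\tau_2$ it coincides with a translate of the attracting history of Case 2, 3 or 4. Equations (\ref{clock}) and (\ref{recon}), with constants matched at $\tau_1$, then define smooth positive functions $V$ and $M$ on the whole line. They equal (\ref{early}) for $\tau\le\tau_1$. For $\tau\ge\tau_2$ they equal the functions of the chosen model, up to constant factors and a shift of $\phi$.

In the new model, the unstable manifold of the matter point is the attracting solution itself. The basin of that solution is open, so it contains a neighborhood of a point of the unstable manifold close to the origin. By the Hartman-Grobman theorem \cite{GH}, every orbit with $z>0$ that comes sufficiently close to the origin passes through this neighborhood. By continuous dependence, this applies to all orbits that start with $(\tau,x)$ in a given compact subset of $\mathcal B$ and with sufficiently small $z=z_{in}>0$. Since $z'=3z$, they spend $\frac13\ln(1/z_{in})+O(1)$ e-folds near the origin. Therefore:

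\begin{result}\label{r5}
Each attractor of Results \ref{r2}--\ref{r4} can be realized in a smooth model with the following property. There is an unbounded open set $\mathcal B$ of values $(\tau,x)$, containing all states at rest with $\tau\le0$. For every compact subset of $\mathcal B$, all solutions that start in it with sufficiently small $V/\rho_{DM}$ pass through a standard matter era and then converge to the attractor. The matter era becomes arbitrarily long as the initial $V/\rho_{DM}$ tends to zero.
\end{result}

\section{Cosmological implications and discussion}
\label{implications}

We now turn to the physical content of these results. As in \cite{LS}, we regard the coincidence problem as addressed when an accelerating late-time attractor has dark densities of the same order.

\subsection{Case 1}

Result \ref{r1} covers the four models of \cite{LS} and the product forms of \cite{Chakraborty}. It also covers every $M/V$ that is a ratio of finite sums of terms $\phi^je^{\nu\phi}$ on $\phi>0$, since such ratios are monotonic near both ends of the range. The statement is global and nonlinear. It needs no center-manifold analysis, and it excludes attracting cycles and aperiodic balanced attractors as well as critical points.

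It also limits the option of specially constructed functions that was left open in \cite{LS}. No choice of $V$ and $M$ can succeed unless $M/V$ oscillates infinitely often along the path of the field.

\subsection{Case 2}

Result \ref{r2} involves only $\Om_{DM}$ and $w_\phi$, and contains no model parameter. It says that a phantom which stays away from $w_\phi=-1$ can keep pace with dark matter only if the dark-matter fraction keeps varying by a definite amount. For a narrow range of width $\Delta\Om$ around $\Om$,
\be
\delta_c\simeq\frac{(\Delta\Om)^2}{4\Om(1-\Om)^2}.
\ee
Some values are listed in table \ref{tab2}. Since $\delta_c<1$ for every range, no model has a balanced attractor on which $w_\phi$ stays below $-2$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range of $\Om_{DM}$ & $\delta_c$ & Limit on constant $w_\phi$\\
\hline\hline
$0.25$--$0.35$ & $0.017$ & $-1.017$\\
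$0.20$--$0.40$ & $0.067$ & $-1.067$\\
$0.10$--$0.50$ & $0.253$ & $-1.253$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab2} Values of (\ref{dc}). A stable cycle with constant $w_\phi$ exists within the given range for every $w_\phi$ between the last entry and $-1$. None exists below that entry.}
\end{table}

\subsection{Case 3}

As an example, take $\lambda=4.3$, $\mu=-10.7$, $\beta=0.3$ and $\alpha=27/212$. Then $x_B^2=1/150$, $\Om_B=0.3$ and $\eta=0.09$. Condition (\ref{cond}) holds, since $\alpha\beta\simeq0.038$ exceeds $4/151\simeq0.026$. Up to terms of order $1/k$, the stable cycle has
\begin{eqnarray}
&&0.21\le\Om_{DM}\le0.39,\nonumber\\
&&-1.022\le w_\phi\le-1.016,\nonumber\\
&&-0.81\le w_{tot}\le-0.62 .
\end{eqnarray}
This universe accelerates forever with comparable dark densities. Since $w_{tot}>-1$, the Hubble rate decreases and there is no Big Rip, although $w_\phi<-1$ at all times. The cycle is invisible to a search for critical points, and the only scaling point of the unmodulated model is a saddle.

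\subsection{Case 4}

Here the density ratio converges to a constant, so this is a scaling attractor in the strict sense. It has $w_{tot}\to-(1-\Om_*)$, and it accelerates for $\Om_*<2/3$. The modulation of $\Om$ can die out because the amplitude required for stability, which by (\ref{J}) is proportional to $x$, dies out as well. The cost is a modulation of ever increasing frequency.

\subsection{The matter era and the limits of the analysis}

Result \ref{r5} supplies the matter era that is missing before the phantom scaling attractors of \cite{Halder2}. It does not conflict with \cite{AQTW}, because our models are outside the class of scaling Lagrangians treated there. The late-time attractors are local. However, the matter era funnels a large set of initial data onto a single orbit, which then enters their basin. During that early relaxation the small phantom density may be temporarily negative, while the equations remain regular.

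Several limitations should be kept in mind. The junction between the two eras is designed, and the energy scale at which matter domination ends is an input, as it is in \cite{ATV}. We have not estimated how large $k$ must be in Case 3. Our analysis is classical and homogeneous. It does not address the quantum instability of phantom fields \cite{Cline}, nor the growth of inhomogeneities, which a strong and rapidly varying coupling may affect considerably. We make no claim that these models fit current data.

\section{Conclusions}
\label{conclusions}

We have analyzed phantom cosmology with varying-mass dark matter for arbitrary potential and mass function. The main tool was the use of the field as a clock, which makes the perturbation matrix depend only on the dark-matter fraction and the field velocity.

The negative conclusion of Leon and Saridakis holds, globally and for almost all initial conditions, whenever $M/V$ does not oscillate. It does not hold for the scenario as a whole. Oscillating functions admit accelerating attractors with comparable dark densities, already for cosine-modulated exponentials, and these attractors can follow a standard matter era. The inequality (\ref{bound}) marks the exact boundary of what any model can achieve. In particular, an attractor with constant limiting density ratio and equation of state is possible precisely when $w_\phi$ tends to $-1$.

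At the level of the background evolution, varying-mass phantom models can therefore meet the requirement for which they were introduced. Whether they remain viable once inhomogeneous perturbations are included is an open question.

\end{document}
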